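# Noise-induced acceleration of a charge in an intermittent magnetic field: arbitrary field directions and exact relativistic growth laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charge in a uniform magnetic field that switches at random times, including the induced electric field. Aquino and Bologna found exponential growth of the mean square radius for Newtonian motion in a two-valued field along a fixed axis. We prove that, for any bounded set of field vectors, the Newtonian energy grows exponentially with the number of switches, with probability one, unless the field merely reverses sign. We then determine the long-time behaviour of the two-valued model with relativistic dynamics. For waiting times of finite variance, the Lorentz factor grows as $t^{1/2}$, with an explicit Rayleigh limit law. For a tail exponent $1<\alpha<2$ it grows as $t^{1/\alpha}$, and we compute an infinite sequence of moments exactly. In the non-ergodic case $\alpha<1$ it grows linearly, the fastest order that the speed of light allows.

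---

Random electromagnetic fields have been a candidate source of cosmic rays since Fermi [1]. Recently, Aquino and Bologna [2] solved for the mean square radius of a charge in a dichotomous field with arbitrary waiting times. They established exponential growth for Poisson switching, exhibited it for two power laws, and proposed it as a mechanism for fast particles. Their solution assumes Newtonian motion and fluctuations parallel to the mean field. The first assumption must fail once the growth has gone on long enough.

We obtain two results:

(i) a necessary and sufficient condition for Newtonian acceleration with fields of arbitrary direction, valid for individual trajectories and for all positive moments;

(ii) the relativistic growth laws of the dichotomous model, for ergodic and non-ergodic switching and without assuming weak fluctuations.

Related work treats magnetic pumping with pitch-angle scattering [3] and periodically rotating fields [4]. For a fixed axis, almost sure Newtonian growth is a classical consequence of Furstenberg's theorem [5], and its slowing by heavy tails is familiar from Lévy-type disorder [6]. Diffusive energy growth is known from quasilinear theory [7], nonlinear noisy oscillators [8] and random potentials [9]. Our proof of (ii) uses Lamperti's moment method [10] and corrected test functions [11]. The product formula it yields has the form known for self-similar Markov processes [12].

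We first define the model, then treat (i) through products of random matrices and (ii) through the evolution of averages. The proofs are in the Appendix.

Set $m=c=1$ and $\mathbf b=q\mathbf B/2$. As in [2], the induced field is $\mathbf E=-\dot{\mathbf B}\times\mathbf r/2$. The Hamiltonian is the Lorentz factor $\Gamma$, and

$$
\Gamma=\sqrt{1+|\mathbf p-\mathbf b\times\mathbf r|^2},\qquad
\dot{\mathbf r}=\mathbf v=\frac{\mathbf p-\mathbf b\times\mathbf r}{\Gamma},\qquad
\dot{\mathbf p}=\mathbf v\times\mathbf b. \tag{1}
$$

The state $\mathbf x=(\mathbf r,\mathbf p)$ is continuous at a switch. Newtonian motion corresponds to $\mathbf v=\mathbf p-\mathbf b\times\mathbf r$.

The sojourn times $\tau$ are independent, with density $\psi$, survival probability $\Psi$ and mean $\mu\le\infty$. The first starts at $t=0$. A *cycle* consists of two sojourns. The $n$th cycle ends at time $T_n$, and $N(t)=\min\{n:T_n>t\}$. The letters $c,C$ now denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

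## Trajectory approach: fields of arbitrary direction

Let the field values be independent of each other and of the times, with one law for odd sojourns and another for even ones. Assume that the union $\mathcal S$ of the two supports is bounded. Point masses give alternation between $\mathbf B_0\pm\mathbf B_1$, at any angle.

Some initial states feel no force, and we call them *inert*. If $\mathcal S$ lies on one axis, these are the states on the axis that move along it. Otherwise they are the states with $\mathbf p=\mathbf b\times\mathbf r$ for all $\mathbf b\in\mathcal S$, which form at most a line. Let $v_*(t)$ be the largest speed reached up to time $t$.

**Theorem 1 (Newtonian motion).** *Suppose that $\langle\ln(1+\tau)\rangle<\infty$ and that $\mathcal S$ is not contained in a pair $\{\mathbf b,-\mathbf b\}$. There is $\lambda>0$ such that, for every non-inert initial state,*

$$
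\frac{\ln v_*(t)}{N(t)}\to\lambda\quad\text{with probability one}. \tag{2}
$$

*For every $\kappa>0$, the moments $\langle|\mathbf x(t)|^\kappa\rangle$ and $\langle v_*(t)^\kappa\rangle$ grow exponentially in $t$, even if $\mu=\infty$.*

The condition on $\mathcal S$ is also necessary. If $\mathcal S\subset\{\mathbf b,-\mathbf b\}$, then $|\mathbf p|^2+|\mathbf b\times\mathbf r|^2$ is conserved and the speed is bounded. Thus acceleration needs neither a mean field nor a change of field strength. For instance, $\mathbf B_1\perp\mathbf B_0$ accelerates at constant $|\mathbf B|$.

### The isotropic case

The mean square radius is exactly solvable when each sojourn draws a uniformly random direction at fixed $|\mathbf b|=b$. During a sojourn, and up to a common rotation of $\mathbf r$ and $\mathbf p$, the transverse components oscillate at frequency $b$ and the parallel ones move freely.

Let $\Theta_b(t)$ be the matrix that propagates $(u^2,u\dot u,\dot u^2)$ under $\ddot u+b^2u=0$. On average over the direction, two thirds of each entry of $\mathbf S=(|\mathbf r|^2,\mathbf r\cdot\mathbf p,|\mathbf p|^2)$ is transverse. One sojourn therefore propagates $\langle\mathbf S\rangle$ by $\Theta=\frac23\Theta_b+\frac13\Theta_0$. Summing over the number of switches gives the Laplace transform

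$$
\mathcal L_s\langle\mathbf S\rangle=\mathcal L_s[\Psi\Theta]\,\big(1-\mathcal L_s[\psi\Theta]\big)^{-1}\mathbf S(0). \tag{3}
$$

## Density approach: exact relativistic growth laws

Equation (1) gives $|\dot{\mathbf r}|\le1$ and $|\dot{\mathbf p}|\le|\mathbf b|$. For every field history, therefore,

$$
\Gamma(t)\le C+2t\max|\mathbf b|. \tag{4}
$$

To find the actual growth, take the field of [2]. Here $\mathbf b$ points along $z$ and alternates between $\omega_\pm=(\omega_0\pm\omega_1)/2$. We assume $\omega_0,\omega_1>0$ and $\omega_0\neq\omega_1$, and label the first sojourn $+$ (the other choice is symmetric).

Both $p_z$ and $L=xp_y-yp_x$ are conserved. With $r$ the distance from the axis, the two Hamiltonians are

$$
\Gamma_\pm=\sqrt{1+p_z^2+p_r^2+(L/r-\omega_\pm r)^2}. \tag{5}
$$

Our observable is $\mathcal E=(\Gamma_++\Gamma_-)/2$, which is continuous at a switch. The actual Lorentz factor satisfies

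$$
|\Gamma-\mathcal E|\le\epsilon\,\mathcal E+C,\qquad \epsilon=\frac{\min(\omega_0,\omega_1)}{\max(\omega_0,\omega_1)}<1 .
$$

Define $X=(u,p)$, up to sign, by $(u+ip)^2=(r+ip_r)^2-L^2/r^2$, and put $R=|X|$. At high energy, $\Gamma_\pm$ and $\mathcal E$ reduce to

$$
h_\pm=\sqrt{p^2+\omega_\pm^2u^2},\qquad h=\tfrac12(h_++h_-).
$$

For $\sigma=\pm$, the Hamiltonian flow of $h_\sigma$ is

$$
\varphi_\sigma^tX=Q_\sigma^{\,t/h_\sigma(X)}X,\qquad
Q_\sigma^s=\begin{pmatrix}\cos\omega_\sigma s&\omega_\sigma^{-1}\sin\omega_\sigma s\\-\omega_\sigma\sin\omega_\sigma s&\cos\omega_\sigma s\end{pmatrix}. \tag{6}
$$

An overbar denotes the time average over the closed orbit $h=1$ of the Hamiltonian $h$. We distinguish three cases, each with an exponent $\beta$:

- **(A)** $\langle\tau^2\rangle<\infty$, with $\beta=2$;
- **(B)** $\Psi(t)\sim(\tau_0/t)^\alpha$ and $1<\alpha<2$, with $\beta=\alpha$;
- **(C)** $\Psi(t)\sim(\tau_0/t)^\alpha$ and $0<\alpha<1$, with $\beta=1$.

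**Theorem 2 (relativistic motion).** *For every non-inert initial state and every $\kappa>0$, as $t\to\infty$,*

$$
\langle\Gamma(t)^\kappa\rangle\asymp t^{\kappa/\beta},\qquad \operatorname{Prob}\big(\Gamma(t)\ge ct^{1/\beta}\big)\ge c. \tag{7}
$$

*In cases (A) and (B), for every integer $k\ge1$,*

$$
\langle\mathcal E(t)^{k\beta}\rangle\sim\frac{t^k}{k!}\prod_{j=1}^k\Phi(j\beta). \tag{8}
$$

*In case (A), $\Phi(\kappa)=D\kappa^2$, where*

$$
D=\frac{\operatorname{Var}\tau}{2\mu}\,\frac{\int_0^\epsilon w\,dy}{\int_0^\epsilon w^{-1}dy},\qquad
w(y)=\max(\omega_0,\omega_1)\frac{\sqrt{y(\epsilon-y)(1-\epsilon y)}}{1-y^2}, \tag{9}
$$

*and*

$$
\operatorname{Prob}\big(\mathcal E(t)>x\sqrt{4Dt}\big)\to e^{-x^2}\qquad(x\ge0). \tag{10}
$$

*In case (B), with $\rho=h(\varphi_\sigma^tX)/h(X)$,*

$$
\Phi(\kappa)=\frac{\alpha\tau_0^\alpha}{4\mu}\sum_{\sigma=\pm}\int_0^\infty\overline{(\rho^\kappa-1)(1-\rho^{\alpha-2-\kappa})}\;\frac{dt}{t^{1+\alpha}}>0. \tag{11}
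$$

### Average energy gain and energy spectrum

In case (A), $\langle\mathcal E^2\rangle\sim4Dt$. For $\omega_1\ll\omega_0$, Eq. (9) reduces to $D\simeq\omega_1^2\operatorname{Var}\tau/(16\mu)$. The mean square radius, averaged over the ends of the first $n$ cycles, is asymptotic to $4D\mu n\,\overline{u^2}$ (Appendix S3). The transverse motion thus returns to diffusive scaling.

Suppose also that particles escape at an independent exponential time of rate $\nu$. By Eq. (10), as $\nu\to0$, the quantity $\nu\mathcal E^2/4D$ at escape converges in law to a product of two independent unit exponentials. Hence $x=\mathcal E\sqrt{\nu/D}$ has the limiting density $xK_0(x)$, with $K_0$ the modified Bessel function. The limiting spectrum has an exponential cutoff.

### The symmetric case

For $\omega_0=0$, the difference $\Gamma_+^2-\Gamma_-^2=-2\omega_1L$ is constant, so both $\Gamma_+$ and $\Gamma_-$ are conserved. The confinement found in [2] therefore holds at all speeds.

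### Slow fluctuations and ergodicity breaking

In case (C), $N(t)/t^\alpha$ converges in law to a Mittag-Leffler variable [13]. By Eq. (2), so does $t^{-\alpha}\ln v_*$. The exponential Newtonian moments are then carried by rare trajectories. The orders of growth compare as follows.

| Waiting times | Newtonian $\ln v_*$ | Relativistic $\Gamma$ |
|---|---|---|
| finite variance | $t$ | $t^{1/2}$ |
| $1<\alpha<2$ | $t$ | $t^{1/\alpha}$ |
| $0<\alpha<1$ | $t^\alpha$ | $t$ |

Heavy tails thus have opposite effects in the two regimes. The relativistic gyration period is proportional to $\Gamma$, so a fast particle outgrows the resonance with short sojourns. A power-law tail keeps supplying sojourns as long as the orbit.

## Conclusions

Newtonian acceleration occurs for every switching field of the class considered, except a pure reversal. In the dichotomous model, relativity turns the exponential growth into a power law whose exponent is set by the waiting times. Non-ergodic switching attains the order of the bound (4).

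As in [2], the fields are prescribed and uniform over the whole orbit, and radiation is neglected. Uniformity is a strong idealisation for large relativistic orbits. Theorem 2 does not cover non-collinear fields, $\omega_0=\omega_1$, or the borderline tails $\alpha=1,2$. We obtain a full limit law only in case (A), and only the order of growth in case (C).

---

# Appendix: Supplementary Information

## S1: Trajectory approach: proof of Theorem 1

In a constant field, $\mathbf x$ evolves by $e^{tA_b}$, where $A_b\mathbf x=(\mathbf v,\mathbf v\times\mathbf b)$. The speed is constant, so $\|e^{\pm tA_b}\|\le C(1+t)$. The cycle matrices $M_n$ are therefore i.i.d. and symplectic, with $\ln\|M_n^{\pm1}\|$ integrable.

We use two published results on i.i.d. products with this integrability.

- If the matrices have determinant one, and their support generates a non-compact group preserving no finite union of proper nonzero subspaces, then the top Lyapunov exponent is positive [5].
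- There is a proper invariant subspace such that each vector outside it grows almost surely at the top exponent, while each vector inside grows at a smaller one. For block-triangular matrices, the top exponent is the largest of those of the diagonal blocks [14].

The matrix $M_1$ is analytic in its two sojourn times, and these have densities. Hence any quadratic form or finite union of subspaces preserved by its support is preserved by all $e^{tA_b}$ with $t\in\mathbb R$, $\mathbf b\in\mathcal S$. These matrices generate a connected group. It therefore suffices to check that this group is irreducible and unbounded.

**Collinear fields.** In the Larmor frame each transverse component obeys $\ddot u+b(t)^2u=0$, and $b^2$ takes at least two values. A flow with $b\ne0$ preserves no line, and its only invariant quadratic forms are multiples of $\dot u^2+b^2u^2$. A flow with another value of $b^2$ does not preserve that form. So all nonzero vectors of $Y=\mathbb R^2$ grow at one exponent $\lambda>0$.

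**Non-collinear fields.** For an invariant subspace $U\subset\mathbb R^6$, let

$$
V_b=\{\mathbf p-\mathbf b\times\mathbf r:(\mathbf r,\mathbf p)\in U\}.
$$

For $\mathbf b\ne0$, this space is invariant under rotations about $\mathbf b$. It is therefore $0$, $\mathbb R\mathbf b$, $\mathbf b^\perp$ or $\mathbb R^3$. For $\mathbf v\in V_b$, the vector $(\mathbf v,\mathbf v\times\mathbf b)$ lies in $U$, and its velocity in the field $\mathbf b'$ is $\mathbf v\times(\mathbf b+\mathbf b')$. Thus

$$
V_b\times(\mathbf b+\mathbf b')\subset V_{b'}. \tag{A1}
$$

Take $\mathbf b,\mathbf b'$ non-collinear, and put $\mathbf s=\mathbf b+\mathbf b'$ and $\mathbf k=\mathbf b\times\mathbf b'$.

- If $\mathbf b\in V_b$, then $\mathbf k\in V_{b'}$, so $V_{b'}\supset\mathbf b'^\perp$.
- If $V_b\supset\mathbf b^\perp$, then $V_{b'}$ contains $\mathbf k\times\mathbf s$ and $(\mathbf k\times\mathbf b)\times\mathbf s=-(\mathbf b\cdot\mathbf s)\mathbf k$. The first has a component along $\mathbf b'$. At least one has a component across $\mathbf b'$, since $\mathbf b\cdot\mathbf s$ and $\mathbf b'\cdot\mathbf s$ cannot both vanish. So $V_{b'}=\mathbb R^3$.

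Exchanging $\mathbf b$ and $\mathbf b'$, we find that $V_b$ and $V_{b'}$ are both $0$ or both $\mathbb R^3$. Every other nonzero field is non-collinear with one of them and shares the same alternative. So does a zero field, by Eq. (A1).

Hence either $U\subset\mathcal Z=\bigcap_b\ker A_b$, the inert subspace, or $U\supset\mathcal W=\sum_b\operatorname{range}A_b$. The space $\mathcal W$ is the symplectic complement of $\mathcal Z$. Since $\dim\mathcal Z\le1$, we have $\mathcal Z\subset\mathcal W$. The action on $\mathcal W/\mathcal Z$ is thus symplectic and irreducible.

It is also unbounded. For $\mathbf b\neq0$, a time $t$ equal to a whole number of gyrations adds $t(\hat{\mathbf b}\cdot\mathbf p)(\hat{\mathbf b},0)$ to $\mathbf x$. Here $(\hat{\mathbf b},0)\notin\mathcal Z$, and $\hat{\mathbf b}\cdot\mathbf p$ is not identically zero on $\mathcal W$.

All nonzero vectors of $\mathcal W/\mathcal Z$ therefore grow at one exponent $\lambda>0$. The action on $\mathbb R^6/\mathcal W$ is trivial, so $\lambda$ is also the top exponent on $Y=\mathbb R^6/\mathcal Z$. Every nonzero invariant subspace of $Y$ contains $\mathcal W/\mathcal Z$, so every nonzero vector of $Y$ grows at this exponent.

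**Speeds.** The velocity vanishes on $\mathcal Z$, and the speed is constant during a sojourn. Hence $\limsup\ln v_*/N\le\lambda$. Conversely, integrating $\dot{\mathbf r}=\mathbf v$ gives

$$
|\mathbf x(t)|\le C(1+t)(1+v_*(t)). \tag{A2}
$$

Since $\ln(1+T_n)=o(n)$ almost surely, Eq. (2) follows.

**Moments.** Let $f(t)$ be the infimum of $\langle|\mathbf x(t)|_Y^\kappa\rangle$ over unit initial vectors in $Y$. For each unit vector, Fatou's lemma gives $n$ and $0<\delta<T$ with

$$
\big\langle|\mathbf x(T_n)|_Y^\kappa\,\mathbf 1_{\delta\le T_n\le T}\big\rangle>2 .
$$

This inequality persists in a neighbourhood of the vector, so by compactness $\delta$ and $T$ can be chosen uniformly. Restarting at $T_n$ gives $f(t)\ge2\inf_{[t-T,t-\delta]}f$ for $t\ge T$. As $f\ge c$ on $[0,T]$, induction yields $f(t)\ge c\,2^{t/T-1}$. Equation (A2) transfers the growth to $v_*$. Exponential upper bounds follow from $|\dot{\mathbf x}|\le C|\mathbf x|$. ∎

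## S2: Density approach: preliminary estimates

Let $\phi_\sigma^t$ be the exact flow of Eq. (5), and let $X_n=X(T_n)$. Write $\mathcal P_\sigma f=\langle f\circ\phi_\sigma^\tau\rangle$, so that $\mathcal P=\mathcal P_+\mathcal P_-$ describes one cycle.

### Time spent at low energy

We claim that, for every $R_0$,

$$
\sum_{j<n}\operatorname{Prob}(|X_j|\le R_0)=o(n). \tag{A3}
$$

Use the coordinates $(r,p_r)$, with $r$ signed if $L=0$. Both flows preserve area, and each regular level set of $\Gamma_\sigma$ is a single closed orbit.

The map $(\tau,\tau')\mapsto\phi_-^{\tau'}\phi_+^\tau X$ has Jacobian $\pm\{\Gamma_+,\Gamma_-\}\propto rp_r$, evaluated at $\phi_+^\tau X$. This is nonzero for almost every $\tau$, unless $X$ is the equilibrium of $\Gamma_+$. Only the inert state is an equilibrium of both flows. Hence $X_2$ has a density.

Suppose $\mathcal Pf=f$ with $f\in L^2$. Both $\mathcal P_\sigma$ are averages of isometries, so $\|\mathcal P_-f\|=\|f\|$. Strict convexity of the norm makes $f\circ\phi_-^\tau$ independent of $\tau$ on a set of positive measure. The differences of such times generate $\mathbb R$, so $f$ is invariant under $\phi_-$. The same argument then applies to $\phi_+$.

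Thus $f$ is a function of $\Gamma_+$ alone, and also of $\Gamma_-$ alone. These two functions are coordinates on the quadrant $r,p_r>0$, so $f$ is constant. As the total area is infinite, $f=0$.

By the mean ergodic theorem, the Cesàro averages of $\mathcal P^j\mathbf 1_{R\le R_0}$ tend to zero in $L^2$. They are bounded by one, so integrating against the density of $X_2$ proves Eq. (A3).

### One sojourn at high energy

For the transverse vectors, let $(s_1,s_2,s_3)=(|\mathbf r|^2,\mathbf r\cdot\mathbf p,|\mathbf p|^2)$. Equation (1) gives

$$
\Gamma_\sigma\,(\dot s_1,\dot s_2,\dot s_3)=(2s_2,\;s_3-\omega_\sigma^2s_1,\;-2\omega_\sigma^2s_2).
$$

By definition, $s_1-s_3=u^2-p^2$ and $s_2=up$. Also $s_1s_3-s_2^2=L^2$, so $s_1+s_3=\sqrt{R^4+4L^2}$. It follows that

$$
\Gamma_\sigma^2=h_\sigma^2+O(1),\qquad \dot X=(p,-\omega_\sigma^2u)/h_\sigma+O(R^{-2}). \tag{A4}
$$

In particular, $\Gamma_\sigma\asymp1+R$. Since $\Gamma_\sigma$ is conserved in state $\sigma$, **a sojourn of any length changes $1+R$ by a bounded factor**. Gronwall's inequality also gives $R^{-1}\phi_\sigma^{Rs}X-\varphi_\sigma^s(X/R)\to0$, uniformly for bounded $s$.

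Let $\partial_\sigma$ be the derivative along $\varphi_\sigma$. Let $f$ be even and homogeneous of degree $a$, with regularity understood away from the origin. Error terms refer to $R\to\infty$ and are uniform in direction. Their orders are preserved by $\mathcal P_\sigma$. Dominated convergence gives

$$
\begin{aligned}
\mathcal P_\sigma f&=f+o(R^a)&&(f\text{ continuous}),\\
\mathcal P_\sigma f&=f+\mu\,\partial_\sigma f+o(R^{a-1})&&(f\in C^1,\ \mu<\infty).
\end{aligned}\tag{A5}
$$

For smooth $f$, we have the sharper expansions

$$
\begin{aligned}
\mathcal P_\sigma f&=f+\mu\,\partial_\sigma f+J_\sigma f+o(R^{a-\beta})&&\text{in (A), (B)},\\
\mathcal P_\sigma f&=f+J_\sigma f+o(R^{a-\alpha})&&\text{in (C)},
\end{aligned}\tag{A6}
$$

where

$$
J_\sigma f=\begin{cases}
\frac12\langle\tau^2\rangle\,\partial_\sigma^2f&\text{(A)},\\[2pt]
\alpha\tau_0^\alpha\int_0^\infty(f\circ\varphi_\sigma^t-f-t\,\partial_\sigma f)\,t^{-1-\alpha}dt&\text{(B)},\\[2pt]
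\alpha\tau_0^\alpha\int_0^\infty(f\circ\varphi_\sigma^t-f)\,t^{-1-\alpha}dt&\text{(C)}.
\end{cases}
$$

To prove Eq. (A6), note that Eq. (A4) gives

$$
\begin{aligned}
|f\circ\phi_\sigma^t-f|&\le CR^a\min(1,t/R),\\
|f\circ\phi_\sigma^t-f-t\,\partial_\sigma f|&\le CR^a\min(t^2/R^2,t/R)+CtR^{a-3}.
\end{aligned}
$$

In case (A), the second difference is $\frac12t^2\partial_\sigma^2f+o(R^{a-2})$ for fixed $t$, and dominated convergence applies.

In cases (B) and (C), put $t=Rs$. On compact subsets of $(0,\infty)$, the law of $\tau/R$, multiplied by $R^\alpha$, converges to $\alpha\tau_0^\alpha s^{-1-\alpha}ds$. The two bounds above, with $\Psi(t)\le Ct^{-\alpha}$, make the ranges $s<\delta$ and $s>1/\delta$ negligible as $\delta\to0$.

### An averaging identity

If $g$ has degree $-2$, then $\overline g$ is proportional to $\oint g\,(p\,du-u\,dp)$. This form is closed, so the contour can be deformed. Consequently

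$$
\overline{g\circ Q}=\overline g\quad\text{for every linear }Q\text{ with }|\det Q|=1. \tag{A7}
$$

## S3: Ergodic fluctuations: cases (A) and (B)

### Gain per cycle

Let $F=h^\kappa$ with $\kappa\ge\beta$, and put $F_\sigma=F+\frac\mu2\partial_\sigma F$. Since $\partial_+h=-\partial_-h$, we have $F_{-\sigma}=F-\frac\mu2\partial_\sigma F$. Equations (A5) and (A6) give

$$
\mathcal P_\sigma F_{-\sigma}=F_\sigma+G_\sigma+o(R^{\kappa-\beta}),
$$

with $G_\sigma=\frac12(\operatorname{Var}\tau)\,\partial_\sigma^2F$ in case (A) and $G_\sigma=J_\sigma F$ in case (B). Setting $G=G_++G_-$, we obtain

$$
(\mathcal P-1)F_+=G+o(R^{\kappa-\beta}).
$$

The operator $\frac12(\partial_++\partial_-)$ generates the periodic flow of $h$, and $G-\overline Gh^{\kappa-\beta}$ has zero mean on each of its orbits. Integrating along $h=1$ and extending by homogeneity gives an even $C^1$ function $K$, of degree $\kappa-\beta+1<\kappa$, with

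$$
\mu(\partial_++\partial_-)K=\overline Gh^{\kappa-\beta}-G .
$$

By Eq. (A5), the function $W=F_++K=h^\kappa(1+o(1))$ satisfies

$$
d:=(\mathcal P-1)W=\big(2\mu\Phi(\kappa)+o(1)\big)h^{\kappa-\beta},\qquad \Phi(\kappa)=\frac{\overline G}{2\mu}. \tag{A8}
$$

Both $W$ and $d$ are locally bounded.

### Evaluation of $\Phi$

**Case (A).** Differentiating Eq. (A7) along $Q_\sigma^s$ shows that $\overline{\partial_\sigma f}=0$ for $f$ of degree $-1$. The choice $f=h^{-\kappa}\partial_\sigma F$ gives

$$
\overline{\partial_\sigma^2F}=\kappa^2\,\overline{w^2},\qquad w=|\partial_\sigma h|=\frac{\omega_0\omega_1|up|}{2h_+h_-}.
$$

Thus $\Phi=D\kappa^2$ with $D=\overline{w^2}\operatorname{Var}\tau/(2\mu)$.

Write $h_\pm=h(1\pm y)$, with $0\le y\le\epsilon$. Substituting

$$
\omega_0\omega_1u^2=h_+^2-h_-^2,\qquad \omega_0\omega_1p^2=\omega_+^2h_-^2-\omega_-^2h_+^2
$$

gives the function $w(y)$ in Eq. (9). In each quadrant, $du\,dp=h\,dh\,dy/w$. The orbit average therefore has weight $dy/w$, which proves Eq. (9).

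**Case (B).** Substitute $t=sh_\sigma$ in $J_\sigma F$. The term containing $\partial_\sigma F$ is odd in $p$ and averages to zero. With $\rho=h(Q_\sigma^sX)/h(X)$, this leaves

$$
\overline{J_\sigma F}=\alpha\tau_0^\alpha\int_0^\infty\overline{h_\sigma^{-\alpha}h^{\alpha-2}(\rho^\kappa-1)}\;s^{-1-\alpha}ds .
$$

The factor $h^{\alpha-2}$, equal to one on the orbit, makes the averaged function of degree $-2$.

Apply Eq. (A7) with $Q_\sigma^s$ followed by $p\mapsto-p$. This involution preserves $h_\sigma$, and sends $h\mapsto\rho h$ and $\rho\mapsto1/\rho$. So $\rho^\kappa-1$ may be replaced by $\rho^{\alpha-2}(\rho^{-\kappa}-1)$. The mean of these two expressions is $\frac12(\rho^\kappa-1)(1-\rho^{\alpha-2-\kappa})$, which is positive for $\rho\ne1$. Returning to the variable $t$ proves Eq. (11).

### Moments after $n$ cycles

Take $\kappa=k\beta$ and sum Eq. (A8) over the cycles. For every $\delta>0$, its error is at most $\delta h^{(k-1)\beta}+C_\delta\mathbf 1_{R\le R_\delta}$. The last term contributes $o(n)$, by Eq. (A3). Induction on $k$ yields

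$$
\langle h(X_n)^{k\beta}\rangle\sim\frac{(2\mu n)^k}{k!}\prod_{j=1}^k\Phi(j\beta). \tag{A9}
$$

In case (A), constructing $K$ for $G=u^2$ gives in the same way

$$
\sum_{j<n}\big\langle u_j^2-\overline{u^2}\,h(X_j)^2\big\rangle=O(n^{3/2})+o(n^2).
$$

Since $r^2=u^2+O(1)$, this proves the statement about the mean square radius.

### Moments at time $t$

The index $N=N(t)$ is a stopping time with finite mean. By Eq. (4) and the bounded-factor property, $|X_j|\le C(1+t)$ for $j\le N$. Optional stopping gives

$$
\langle W(X_N)\rangle=W(X_0)+\sum_{j\ge0}\big\langle d(X_j)\mathbf 1_{j<N}\big\rangle. \tag{A10}
$$

Replace $N$ in the sum by $n_0=\lfloor t/2\mu\rfloor$. By the Cauchy–Schwarz inequality and Eq. (A9), the error is at most

$$
C\sum_j(1+j)^{k-1}\pi_j^{1/2},\qquad \pi_j=\operatorname{Prob}(\mathbf 1_{j<N}\ne\mathbf 1_{j<n_0}).
$$

The law of large numbers gives $\pi_j\to0$ uniformly for $|j-n_0|>\delta n_0$. For $j\ge n_0$ we also have $\pi_j\le e^t\langle e^{-\tau}\rangle^{2j}$. The error is therefore $o(t^k)$, and Eq. (8) holds for $\mathcal E(T_N)$.

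By Eq. (1), $|\mathcal E(T_N)-\mathcal E(t)|\le C(T_N-t)$. The residual time $T_N-t$ converges in law, because $\mu<\infty$ [13]. Moreover, $\mathcal E(t)\le C\mathcal E(T_N)$, so the higher moments give uniform integrability. This proves Eq. (8).

In case (A), the limiting moments of $\mathcal E^2/4Dt$ are $k!$. They determine the exponential law, which proves Eq. (10). In both cases, Eq. (7) follows from Eq. (8) by the Jensen and Paley–Zygmund inequalities. ∎

## S4: Non-ergodic fluctuations: case (C)

Here there is no mean sojourn time over which to average. We construct a function with positive drift directly. Put $J=J_++J_-$.

### A Poisson equation on the circle

Functions of degree zero are functions on the circle of directions. Let $\theta_\sigma$ be the oscillator phase, which $Q_\sigma^s$ advances by $|\omega_\sigma|s$. In this coordinate, $h_\sigma^\alpha J_\sigma$ multiplies $e^{in\theta_\sigma}$ by a negative constant times $(-in)^\alpha$.

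Both flows turn in the same sense. Hence $R^\alpha J$ is a pseudodifferential operator on the circle with principal symbol $-a(\theta)(-i\xi)^\alpha$, where $a>0$. This symbol is elliptic and can be deformed through elliptic symbols to $-|\xi|^\alpha$. By the Fredholm and regularity theorems for elliptic operators on closed manifolds [15], $R^\alpha J$ has index zero on smooth functions.

At a maximum of a nonconstant real function $g$, we have $Jg<0$. So the kernel consists of the constants, and the constant $1$ is not in the range. Every smooth function is therefore an element of the range plus a constant.

Apply this to $R^\alpha J\ln R$, which is smooth and of degree zero because $J_\sigma\ln R=J_\sigma\ln(R/h_\sigma)$. We obtain a smooth real $g$, which may be taken even, and a constant $\chi$ such that

$$
J\ell=\chi R^{-\alpha},\qquad \ell=\ln R+g .
$$

### The drift is positive

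The inequality $e^x-1\ge x$ gives, for real $\kappa\ne0$,

$$
Je^{\kappa\ell}\ge\kappa\chi R^{-\alpha}e^{\kappa\ell}. \tag{A11}
$$

The inequality is strict somewhere. Otherwise $\ell$ would be conserved by both flows, and $h_+/h_-$ would be constant.

Choose $\kappa=\alpha-2$. Then $h_\sigma^{-\alpha}e^{\kappa\ell}$ has degree $-2$, so the substitution $t=sh_\sigma$ and Eq. (A7) give $\overline{Je^{\kappa\ell}}=0$. Averaging Eq. (A11) yields $(\alpha-2)\chi<0$, that is, $\chi>0$.

Now choose $\kappa=\alpha$ and $W=e^{\alpha\ell}\asymp R^\alpha$. Equation (A11) gives $JW\ge c$. By Eqs. (A5) and (A6), there is $R_0$ such that

$$
(\mathcal P-1)W\ge c-C\,\mathbf 1_{R\le R_0}. \tag{A12}
$$

### Growth in time

Wald's identity for the cycle durations truncated at $t$ gives $t\le C\langle N\rangle t^{1-\alpha}$. Hence $\langle N\rangle\ge ct^\alpha$. Also,

$$
\operatorname{Prob}(N>j)\le(1-\Psi(t))^{2j}\le e^{-cj/t^\alpha}.
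$$

Together with Eq. (A3), this shows that the expected number of $j<N$ with $|X_j|\le R_0$ is $o(t^\alpha)$. Equations (A10) and (A12) then give $\langle W(X_N)\rangle\ge ct^\alpha$ for large $t$.

The bounded-factor property gives $\Gamma(t)\asymp1+|X_N|$, so $\langle\Gamma(t)^\alpha\rangle\ge ct^\alpha$. Since $\Gamma(t)\le Ct$ by Eq. (4), it follows that $\operatorname{Prob}(\Gamma(t)\ge ct)\ge c$. This proves Eq. (7) in case (C) and completes the proof of Theorem 2. ∎
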